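\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\numberwithin{equation}{subsection}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\newtheorem{introthm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\gr}{\operatorname{gr}}

\title[Integral weights and rational singularities]
{Integral weight zero cohomology of varieties with rational singularities}
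\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex projective variety with rational singularities has no rational
cohomology of weight zero in positive degree. Burke refined this to integral
coefficients for varieties of klt type, and suspected that no such refinement
exists for rational singularities. We confirm this and determine which groups
occur: they vanish in degrees $1$ and $2$, and they are arbitrary finite abelian
groups in higher degrees. More precisely, the dual complexes of projective
varieties with rational singularities are exactly the simply connected
$\Q$-acyclic finite complexes, and each of them is realized by a variety of
which it is a homotopy retract. The integral vanishing already fails for a
threefold with isolated singularities that are both rational and log canonical.
\end{abstract}

\maketitle
\tableofcontents

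\section*{Introduction}

Gillet and Soul\'e \cite{GS} showed that the weight filtration on the cohomology
of a complex projective variety $X$ can be defined with integral coefficients
(see also \cite{GN}). Its lowest step is combinatorial. There is a finite
homotopy type $\D(X)$, the \emph{dual complex} of $X$, which records how the
connected components of a hyperresolution are glued together. It comes with a
map $\varepsilon_X\colon X(\C)\to \D(X)$, and
\[
W_0\Hl^i(X,\Z)=\operatorname{Im}\bigl(\varepsilon_X^*\colon
\Hl^i(\D(X),\Z)\to \Hl^i(X,\Z)\bigr).
\]
With rational coefficients $\varepsilon_X^*$ is injective, and Hodge theory
bounds its image in terms of the singularities of $X$.

\begin{theorem*}[see \cite{ABW,Burke}]
If a projective variety $X$ has rational singularities, then
$W_0\Hl^i(X,\Q)=0$ for all $i>0$.
\end{theorem*}

Hodge theory gives no control over torsion classes, and the weights of these
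classes do carry information on the singularities; see \cite{BPS}, where they
are studied in connection with negative $K$-theory. For varieties of klt type,
Burke \cite[Corollary 10.4]{Burke} recently obtained an integral refinement of
the vanishing of low weights. He suspects that there is no such refinement for
general rational singularities, and leaves this open \cite[\S 10]{Burke}.

The local version of the question is understood. The dual complex of a
resolution of an isolated klt singularity is contractible by a theorem of
de~Fernex, Koll\'ar and Xu \cite{dFKX}. For a rational singularity it is
$\Q$-acyclic. Payne \cite{Payne} found an example where it is not contractible,
and Koll\'ar \cite[Theorem 3]{Kol14} realized all $\Q$-acyclic complexes. These
results produce torsion in the source of $\varepsilon_X^*$. The integral weight
spectral sequence need not degenerate, however, and whether this torsion
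survives in $\Hl^*(X,\Z)$ is a global question. Moreover, isolated singularities
only give dual complexes $\D(X)$ which are suspensions.

In this paper we settle Burke's question and describe all the possibilities,
both for $\D(X)$ and for $W_0\Hl^*(X,\Z)$. Our varieties satisfy the following
condition.

\begin{definition*}
The dual complex of $X$ \emph{splits} if $\varepsilon_X$ has a section up to
homotopy.
\end{definition*}

In that case $\varepsilon_X^*$ identifies the ring $\Hl^*(\D(X),\Z)$ with
$W_0\Hl^*(X,\Z)$, and the latter is a direct summand of $\Hl^*(X,\Z)$.

\subsection*{Summary of the paper}
The argument has four parts.
\begin{itemize}
\item We recall the restrictions on $\D(X)$ and give a criterion for splitting:
see Proposition~\ref{necessary} and Lemma~\ref{splitting}.
\item We show that a divisor can be contracted along a prescribed morphism once
it has been lifted to a suitable projective bundle, and we control the
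singularities of the result: see Proposition~\ref{contraction}.
\item We apply this to toric divisors. Their non-negative real points provide
the splitting, and a homology decomposition provides the combinatorial input.
This gives Theorem~\ref{main}.
\item We deduce the statements on integral weights, and we build a log canonical
example in dimension $3$: see Theorems~\ref{groups} and~\ref{lc}.
\end{itemize}

\subsection*{Homotopy types}
Our main result is the following classification.

\begin{introthm}[Theorem~\ref{main}]
Let $K$ be a finite CW complex.
\begin{enumerate}
\item There is a normal projective variety $X$ with $\D(X)\simeq K$ if and only
if $K$ is simply connected.
\item There is a projective variety $X$ with rational singularities and
$\D(X)\simeq K$ if and only if $K$ is simply connected and $\Q$-acyclic.
\end{enumerate}
In both cases, $X$ can be chosen to be a rational variety whose dual complex
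splits.
\end{introthm}

The idea of creating singularities by cutting the total space of a negative
bundle and contracting what is left of the zero section comes from Koll\'ar
\cite{Kol11} and Kapovich and Koll\'ar \cite{KK}. We use a relative form of it
with a single equation, linear along the fibres. The variety to be contracted is
then a projective bundle, so its global topology is known.

\subsection*{Integral weights}
The answer to Burke's question is as follows.

\begin{introthm}[Theorem~\ref{groups}]
If $X$ is a projective variety with rational singularities, then
$W_0\Hl^i(X,\Z)$ is zero for $i=1,2$ and finite for $i\geqslant 3$. Conversely,
given finite abelian groups $A_3,\dots,A_m$, there is a projective variety $X$
with rational singularities, smooth outside one point, such that
\[
W_0\Hl^i(X,\Z)\cong A_i\qquad (3\leqslant i\leqslant m).
\]
\end{introthm}

These varieties have large dimension, and we do not determine the least
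dimension in which a given group occurs. We do find the least dimension in which
the vanishing fails. The same example shows that ``klt type'' cannot be weakened
to ``rational and log canonical''.

\begin{introthm}[Theorem~\ref{lc}]
There is a projective threefold $X$ with isolated, rational, log canonical
singularities such that $W_0\Hl^3(X,\Z)\cong\Z/2\Z$.
\end{introthm}

\section*{Notations and conventions}

\subsection*{Schemes}
Schemes are separated and of finite type over $\C$, and a \emph{variety} is an
integral scheme. For an abelian group $A$, we write $\Hl^i(X,A)$ for the
singular cohomology of $X(\C)$. A variety $X$ has \emph{rational singularities}
if it is normal and $R^i\pi_*\OO_Y=0$ for $i>0$, for one (equivalently, any)
resolution $\pi\colon Y\to X$. The \emph{strata} of a simple normal crossing
divisor are the connected components of the intersections of one or more of its
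components. Projective bundles parametrize lines.

\subsection*{Spaces}
Diagrams of homotopy types are taken in the $\infty$-category of spaces, so their
pushouts are homotopy pushouts. Connected spaces are non-empty, and simply
connected spaces are connected. A space is \emph{$\Q$-acyclic} if it has the
rational homology of a point. If $\varphi\colon K_1\to K_0$ is a simplicial map
and $\tau$ is a simplex of $K_0$, then $\varphi^{-1}(\tau)$ is the subcomplex of
those simplices whose image is a face of $\tau$.

\section{The dual complex}

\subsection{Recollections}
An \emph{abstract blow-up square} is a commutative square
\begin{equation}\label{square}
\begin{tikzcd}
Z\ar[r]\ar[d] & W\ar[d,"\pi"]\\
Z_0\ar[r] & X
\end{tikzcd}
\end{equation}
in which the horizontal maps are closed immersions, $Z=\pi^{-1}(Z_0)$ as sets,
and $\pi$ is proper and is an isomorphism over $X\setminus Z_0$.

The following facts are standard; see \cite{GS,GN} for the cohomological
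statements and \cite[\S 6]{Burke} for the homotopy type. There are a functor $\D$
from schemes to spaces and a natural transformation
$\varepsilon_X\colon X(\C)\to\D(X)$ with these properties.
\begin{itemize}
\item[(D1)] If $X$ is smooth, then $\varepsilon_X$ is the map
$X(\C)\to\pi_0(X)$.
\item[(D2)] The functors $\D$ and $X\mapsto X(\C)$ send abstract blow-up squares
to pushouts.
\item[(D3)] If $X$ is projective, then $\Hl^i(\D(X),\Z)=\Hl^i_{\cdh}(X,\Z)$ is
the term $E_2^{i,0}$ of the weight spectral sequence, and $\varepsilon_X^*$ is
the edge map. Its image is $W_0\Hl^i(X,\Z)$, and it is injective after tensoring
with $\Q$.
\end{itemize}
By resolution of singularities, (D1) and (D2) imply that $\D(X)$ is a finite
complex of dimension at most $\dim X$.

We will use the naturality of $\varepsilon$ on diagrams, so we recall a
construction which makes it visible. Let $T$ be a space. The presheaf
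$U\mapsto T^{\pi_0(U)}$ on smooth schemes satisfies Nisnevich excision and
excision for blow-ups with smooth centres. By \cite[\S 4]{Voe}, it is the
restriction of the constant cdh sheaf $\underline{T}$. By induction on the
dimension, the functor $T\mapsto\underline{T}(X)$ is therefore corepresented by a
space, which is $\D(X)$. The map $\varepsilon$ comes from the canonical map from
$\underline{T}$ to the cdh sheaf $U\mapsto\operatorname{Map}(U(\C),T)$.

The next proposition is also known. We include a proof since it is one half of
the classification.

\begin{proposition}\label{necessary}
Let $X$ be a normal projective variety. Then $\D(X)$ is simply connected. If $X$
has rational singularities, then $\D(X)$ is $\Q$-acyclic.
\end{proposition}

\begin{proof}
Maps with connected homotopy fibres are stable under pushouts of maps. By (D1),
(D2) and induction on the dimension, $\varepsilon$ has connected homotopy fibres
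for every scheme. Thus $\D(X)$ is connected and $\varepsilon_X$ is surjective on
$\pi_1$.

Let $\pi\colon Y\to X$ be a projective resolution. Since $X$ is normal, $\pi$ has
connected fibres, so $\pi_1(Y(\C))\to\pi_1(X(\C))$ is surjective. The composite
$Y(\C)\to\D(X)$ factors through $\D(Y)$, which is a point. Hence $\pi_1(\D(X))$
is trivial.

Assume that $X$ has rational singularities and let $i>0$. The projection from
$\Hl^i(X,\C)$ to $\gr_F^0\Hl^i(X,\C)$ factors through $\Hl^i(X,\OO_X)$. It is
injective on $W_0\Hl^i(X,\C)$, which has type $(0,0)$. By (D3), the composite
\[
\Hl^i(\D(X),\C)\to\Hl^i(X,\C)\to\Hl^i(X,\OO_X)\cong\Hl^i(Y,\OO_Y)
\]
is therefore injective. It factors through $\Hl^i(\D(Y),\C)=0$.
\end{proof}

\subsection{A splitting criterion}

\begin{lemma}\label{splitting}
Consider an abstract blow-up square \eqref{square} and a commutative diagram of
topological spaces
\[
\begin{tikzcd}
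T_W\ar[d] & T_Z\ar[l]\ar[r]\ar[d] & T_{Z_0}\ar[d]\\
W(\C) & Z(\C)\ar[l]\ar[r] & Z_0(\C).
\end{tikzcd}
\]
Assume that the composite $T_S\to S(\C)\to\D(S)$ is an equivalence for
$S=W,Z,Z_0$. Then the dual complex of $X$ splits.
\end{lemma}

\begin{proof}
Let $T$ be the homotopy pushout of the top row. By (D2) and the naturality of
$\varepsilon$, the composite $T\to X(\C)\to\D(X)$ is a pushout of equivalences.
Hence it is an equivalence.
\end{proof}

\begin{lemma}\label{snc}
Let $Z$ be a simple normal crossing divisor in a smooth variety. Then $\D(Z)$ is
the usual dual complex of $Z$. If $T\subseteq Z(\C)$ is a compact triangulated
subset which meets every stratum in a contractible subcomplex, then $T\to\D(Z)$
is an equivalence.
\end{lemma}

\begin{proof}
For a non-empty set $I$ of components of $Z$, let $Z_I$ be their intersection. A
cover by two closed subschemes gives an abstract blow-up square. By (D1), (D2)
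and induction on the number of components, $\D(Z)$ is the homotopy colimit of the
sets $\pi_0(Z_I)$, which is the usual dual complex. Likewise $T$ is the homotopy
colimit of the spaces $T\cap Z_I(\C)$. Each map $T\cap Z_I(\C)\to\pi_0(Z_I)$ is
an equivalence by assumption.
\end{proof}

\section{Prescribing the dual complex}

\subsection{Contracting a divisor in a projective bundle}
The next proposition makes no assumption on the normal bundle of the divisor.

\begin{proposition}\label{contraction}
Let $f\colon Y\to B$ be a morphism of smooth projective varieties, let
$Z\subseteq Y$ be a reduced divisor, and let $Z_0=f(Z)$ with its reduced
structure. Assume that $f_*\OO_Z=\OO_{Z_0}$. Then there are a projective bundle
$p\colon W\to Y$, a section $Z\hookrightarrow W$ of $p$ over $Z$, and a
birational morphism $\pi\colon W\to X$ to a normal projective variety, such that:
\begin{enumerate}
\item the maps $Z\hookrightarrow W$, $f\colon Z\to Z_0$ and $\pi$ fit into an
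abstract blow-up square \eqref{square};
\item the section over $Z$ extends to a continuous section $Y(\C)\to W(\C)$;
\item if $R^if_*\OO_Z=0$ for all $i>0$, then $X$ has rational singularities.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: the bundle.}
Choose a very ample line bundle $L$ on $Y$ such that $L(Z)$ is globally generated
and
\begin{equation}\label{serre}
R^if_*(L^m)=R^if_*(L^m(-Z))=0\qquad\text{for all } i>0,\ m\geqslant 1.
\end{equation}
Any large power of an ample line bundle will do. Let $s\in\Hl^0(Y,\OO(Z))$ be an
equation of $Z$, and let $t_1,\dots,t_r$ be sections of $L(Z)$ without common
zero. Put
\[
P=\PP\bigl(\OO\oplus (L^{-1})^{\oplus r}\bigr),
\]
with homogeneous fibre coordinates $[u:y_1:\dots:y_r]$. Let $W\subseteq P$ be
defined by
\[
su+t_1y_1+\dots+t_ry_r=0.
\]
The $t_j$ have no common zero, so $p\colon W\to Y$ is a projective bundle. In
particular $W$ is smooth. It meets the section $Y_0=\{y_1=\dots=y_r=0\}\cong Y$
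along $\{s=0\}=Z$. This defines $Z\hookrightarrow W$.

Let $W^\circ=W\cap\{u\neq0\}$, which contains $Z$. Choose a Hermitian metric on
$L(Z)$, and let $t_j^*$ be the continuous section of $L^{-1}(-Z)$ dual to $t_j$.
The formulas
\[
u=1,\qquad y_j=-\frac{s\,t_j^*}{|t_1|^2+\dots+|t_r|^2}
\]
define a continuous section of $W^\circ\to Y$ with $y_j=0$ over $Z$. This proves
Assertion~(2).

\textbf{Step 2: the contraction.}
Let $(l_a)$ be a basis of $\Hl^0(Y,L)$. The sections $u$ and $l_ay_j$ define a
morphism $P\to\PP^N$ onto the projective cone over the Segre embedding of
$Y\times\PP^{r-1}$. It sends $Y_0$ to the vertex $v$, and it is an isomorphism
from $P\setminus Y_0$ onto the complement of $v$ in the cone. Let
\[
W\xrightarrow{\ \pi\ }X\longrightarrow\PP^N\times B
\]
be the Stein factorization of the product of this morphism with $fp$. Then $X$ is
normal and projective. The preimage of $\{v\}\times B$ in $W$ is $Z$, and $\pi$
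is an isomorphism over the complement of $\pi(Z)$.

Give $\pi(Z)$ its reduced structure. The map $\nu\colon\pi(Z)\to Z_0$ is finite
and surjective, and
\[
\OO_{Z_0}\subseteq\nu_*\OO_{\pi(Z)}\subseteq f_*\OO_Z=\OO_{Z_0}.
\]
So $\nu$ is an isomorphism, which proves Assertion~(1).

\textbf{Step 3: the singularities.}
Let $X^\circ\subseteq X$ be the preimage of $\{u\neq 0\}\times B$. It contains
$Z_0$, it is affine over $B$, and $\pi^{-1}(X^\circ)=W^\circ$. Hence
$R^i\pi_*\OO_W$ vanishes for a given $i>0$ if and only if
$R^i(fp)_*\OO_{W^\circ}$ does.

The scheme $W^\circ$ is a hypersurface in the relative spectrum of
$\mathcal{S}=\bigoplus_{m\geqslant0}\operatorname{Sym}^m(L^{\oplus r})$. Thus it
is affine over $Y$, and we have an exact sequence
\[
0\to\mathcal{S}(-Z)\xrightarrow{\ s+\sum t_jy_j\ }\mathcal{S}\to
p_*\OO_{W^\circ}\to0.
\]
Let $\mathcal{S}_+$ be the part of positive degree. The first map sends
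$\mathcal{S}_+(-Z)$ into $\mathcal{S}_+$, and it induces the injection
$s\colon\OO(-Z)\to\OO$ on the quotients. The snake lemma gives an exact sequence
\[
0\to\mathcal{S}_+(-Z)\to\mathcal{S}_+\to p_*\OO_{W^\circ}\to\OO_Z\to0.
\]
By \eqref{serre}, the first two terms have no higher direct images under $f$.
Therefore
\[
R^i(fp)_*\OO_{W^\circ}\cong R^if_*\OO_Z\qquad(i>0).
\]
As $\pi$ is a resolution of $X$, Assertion~(3) follows.
\end{proof}

\subsection{Toric models of simplicial maps}

\begin{proposition}\label{toric}
Let $\varphi\colon K_1\to K_0$ be a map of non-empty finite simplicial complexes
such that $\varphi^{-1}(\tau)$ is connected for every simplex $\tau$ of $K_0$.
There is a normal projective variety $X$, birational to a projective space, with
the following properties.
\begin{enumerate}
\item The dual complex of $X$ is the mapping cone of $\varphi$, and it splits.
\item If every $\varphi^{-1}(\tau)$ is $\Q$-acyclic, then $X$ has rational
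singularities.
\item If $K_0$ is a point, then $X$ is smooth outside one point.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_i$ be the set of vertices of $K_i$. Let $\Phi\colon\Z^{V_1}\to\Z^{V_0}$ be
the linear map $e_x\mapsto e_{\varphi(x)}$. It is surjective, since the preimage
of each vertex is non-empty. Lemma~\ref{fans} below gives smooth projective fans
$\Sigma_1,\Sigma_0$, and $\Phi$ induces a morphism $f\colon Y\to B$ between their
toric varieties.

For a simplex $\sigma$ of $K_1$, let $Y_\sigma$ be the orbit closure attached to
the cone spanned by the $e_x$ with $x\in\sigma$. Define $B_\tau$ in the same way.
Put
\[
Z=\bigcup_{x\in V_1}Y_x,\qquad Z_0=\bigcup_{y\in V_0}B_y.
\]
These are simple normal crossing divisors with dual complexes $K_1$ and $K_0$.

\textbf{Step 1: the direct images of $\OO_Z$.}
The map $f$ restricts to a proper toric morphism $Y_\sigma\to B_{\varphi(\sigma)}$
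whose map of lattices is surjective. It follows that
\[
Rf_*\OO_{Y_\sigma}=\OO_{B_{\varphi(\sigma)}}.
\]
Indeed, the preimage of an affine toric chart has a fan with convex support of
full dimension, so its structure sheaf is acyclic by Demazure vanishing
\cite[Theorem 9.2.3]{CLS}. A character which is non-negative on this support
vanishes on the kernel of the map of lattices, so it comes from the chart. In
particular $f(Z)=Z_0$.

The sheaf $\OO_Z$ is resolved by the complex with terms
$\bigoplus_{\dim\sigma=i}\OO_{Y_\sigma}$. Hence $Rf_*\OO_Z$ is represented by the
complex
\[
\mathcal{C}^i=\bigoplus_{\dim\sigma=i}\OO_{B_{\varphi(\sigma)}},
\]
whose differentials are alternating sums of restriction maps.

Fix a maximal cone of $\Sigma_0$ and let $U\subseteq B$ be the corresponding
affine space. The complex $\mathcal{C}^\bullet(U)$ is graded by the monomials in
the coordinates of $U$. For a monomial $\mu$, let $\tau(\mu)$ be the set of those
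$y\in V_0$ such that $B_y$ meets $U$ and the coordinate defining $B_y\cap U$ does
not divide $\mu$. This set is empty or is a simplex of $K_0$. The monomial $\mu$
is non-zero on $B_\tau\cap U$ exactly when $\tau\subseteq\tau(\mu)$.

So the $\mu$-component of $\mathcal{C}^\bullet(U)$ is zero if $\tau(\mu)$ is
empty. Otherwise it is the simplicial cochain complex of
$\varphi^{-1}(\tau(\mu))$ with coefficients in $\C$. The $\mu$-component of
$\OO_{Z_0}(U)$ is $0$ in the first case, and it is the line of constant cochains
in the second. Since the $\varphi^{-1}(\tau)$ are connected, we get
$f_*\OO_Z=\OO_{Z_0}$. If they are $\Q$-acyclic, we also get $R^if_*\OO_Z=0$ for
$i>0$.

\textbf{Step 2: the variety.}
Let $\pi\colon W\to X$ be given by Proposition~\ref{contraction}. The variety $W$
is smooth and rational. Assertion~(2) follows from Step~1. Assertion~(3) holds
because $Z_0$ is a point of $B=\PP^1$ when $K_0$ is a point.

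By (D2), the space $\D(X)$ is the pushout of $\D(W)\leftarrow\D(Z)\to\D(Z_0)$.
The first term is a point. The second map is $\varphi$, by Lemma~\ref{snc} and
because $f(Y_\sigma)=B_{\varphi(\sigma)}$. Thus $\D(X)$ is the mapping cone of
$\varphi$.

\textbf{Step 3: the splitting.}
Let $Y_{\geqslant0}\subseteq Y(\C)$ and $B_{\geqslant0}\subseteq B(\C)$ be the
non-negative real parts. Each of them is homeomorphic to a polytope, in such a
way that the orbit closures cut out its faces \cite[\S 12.2]{CLS}. Since $f$ is
toric, it maps $Y_{\geqslant0}$ to $B_{\geqslant0}$. Put
\[
T_W=Y_{\geqslant0},\qquad T_Z=Y_{\geqslant0}\cap Z(\C),\qquad
T_{Z_0}=B_{\geqslant0}\cap Z_0(\C).
\]
Map $T_W$ to $W(\C)$ by the continuous section of
Proposition~\ref{contraction}(2). This gives a commutative diagram as in
Lemma~\ref{splitting}. The spaces $T_W$ and $\D(W)$ are contractible, and
Lemma~\ref{snc} applies to $T_Z$ and $T_{Z_0}$. Hence the dual complex of $X$
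splits.
\end{proof}

\begin{lemma}\label{fans}
With the notations above, there are smooth projective fans $\Sigma_i$ for the
lattices $\Z^{V_i}$, $i=0,1$, such that:
\begin{enumerate}
\item a non-empty set of basis vectors spans a cone of $\Sigma_i$ if and only if
it is a simplex of $K_i$;
\item $\Phi$ maps every cone of $\Sigma_1$ into a cone of $\Sigma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the fan of $(\PP^1)^{V_i}$, every set of basis vectors spans a cone. Take the
star subdivisions along those cones of this form which do not come from $K_i$, in
order of decreasing dimension. They have dimension at least $2$. Each step is the
blow-up of a smooth orbit closure and removes exactly the cones containing its
centre. We obtain smooth projective fans $\Sigma_0$ and $\Sigma_1'$ which
satisfy~(1).

The cones $\alpha\cap\Phi^{-1}(\beta)$, with $\alpha\in\Sigma_1'$ and
$\beta\in\Sigma_0$, form a refinement of $\Sigma_1'$. It is projective, since its
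toric variety is the normalized graph of the rational map defined by $\Phi$. It
contains the cones of $K_1$, because $\Phi$ maps them onto cones of $K_0$. By
\cite[Theorem 11.1.9]{CLS}, it has a smooth projective refinement $\Sigma_1$ which
keeps all its smooth cones. This fan satisfies (2) and contains the cones of
$K_1$.

Finally, suppose that some basis vectors span a cone of $\Sigma_1$. They lie in a
common cone of $\Sigma_1'$. As they generate rays of the simplicial fan
$\Sigma_1'$, they span a face of that cone. So they form a simplex of $K_1$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $K$ be a finite CW complex.
\begin{enumerate}
\item There is a normal projective variety $X$ with $\D(X)\simeq K$ if and only
if $K$ is simply connected.
\item There is a projective variety $X$ with rational singularities and
$\D(X)\simeq K$ if and only if $K$ is simply connected and $\Q$-acyclic.
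\end{enumerate}
In both cases, $X$ can be chosen to be a rational variety whose dual complex
splits. If moreover $K$ is the suspension of a connected finite complex, then $X$
can be chosen to be smooth outside one point.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition~\ref{necessary}. Conversely,
Lemma~\ref{combinatorics} below gives a map $\varphi\colon K_1\to K_0$ to which
Proposition~\ref{toric} applies. Its source is contractible, so its mapping cone
is equivalent to $K_0\simeq K$.

If $K$ is the suspension of a connected finite simplicial complex $K_1$, apply
Proposition~\ref{toric} to the map from $K_1$ to a point instead. Note that $K_1$
is $\Q$-acyclic when $K$ is.
\end{proof}

\begin{lemma}\label{combinatorics}
Let $K$ be a simply connected finite CW complex. There is a map
$\varphi\colon K_1\to K_0$ of finite simplicial complexes such that $K_1$ is
contractible, $K_0\simeq K$, and every $\varphi^{-1}(\tau)$ is connected. If $K$
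is $\Q$-acyclic, the $\varphi^{-1}(\tau)$ can be taken to be $\Q$-acyclic.
\end{lemma}

\begin{proof}
We treat the two statements together. Call a compact polyhedron \emph{admissible}
if it is connected, respectively $\Q$-acyclic. Call a piecewise linear map of
compact polyhedra \emph{admissible} if all its fibres are. Under such a map, the
preimage of an admissible subpolyhedron is admissible. This is elementary in the
first case and is the Vietoris--Begle theorem in the second. In particular,
admissible maps are stable under composition.

A piecewise linear map of compact polyhedra is simplicial for suitable
triangulations \cite[Theorem 2.14]{RS}. It therefore suffices to find an
admissible map $P\to Q$ with $P$ contractible and $Q\simeq K$.

By the homology decomposition \cite[Theorem 4H.3]{Hat}, the homotopy type $K$ is
obtained from a point by finitely many mapping cones. Their sources are Moore
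spaces $M(\Hl_{i+1}(K,\Z),i)$ with $i\geqslant1$, which we take to be finite
wedges of spaces $S^i$ and $S^i\cup_m e^{i+1}$. They are connected, and they are
$\Q$-acyclic if $K$ is.

By induction, we are reduced to the following step. Let $g\colon P\to Q$ be
admissible with $P$ contractible, let $M$ be an admissible polyhedron, and let
$a\colon M\to Q$ be a map. We must find an admissible map from a contractible
polyhedron to a model of the mapping cone of $a$.

We may assume that $a$ is piecewise linear. Embed $M$ piecewise linearly in a
cube $I^r$. Together with $a$, this embeds $M$ in $R=Q\times I^r$, and $R/M$ is
equivalent to the mapping cone of $a$. Let $c\colon R\to Q'$ be given by
Lemma~\ref{collapse} below. It is admissible, so the composite
\[
P\times I^r\xrightarrow{\ g\times\mathrm{id}\ }R\xrightarrow{\ c\ }Q'
\]
has the required properties.
\end{proof}

\begin{lemma}\label{collapse}
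Let $M$ be a non-empty compact subpolyhedron of a connected compact polyhedron
$R$. There is a piecewise linear surjection $c\colon R\to Q'$ such that one fibre
is $M$, all other fibres are homeomorphic to simplices, and $Q'\simeq R/M$.
\end{lemma}

\begin{proof}
Triangulate $R$ so that $M$ is a full subcomplex, and pass to the barycentric
subdivision. Identify all the vertices lying in $M$ to a single vertex $*$. Let
$Q'$ be the abstract simplicial complex formed by the images of the simplices,
and let $c$ be the resulting simplicial map.

The fibre over $*$ is $M$. Over an interior point of a simplex which does not
contain $*$, the fibre is a point. Any other simplex is of the form
$\{*\}\cup\rho$, where $\rho=(\rho_0<\dots<\rho_k)$ is a chain of simplices of the
original triangulation not contained in $M$. The fibre over one of its interior
points is homeomorphic to the complex of those chains $\alpha$ in $M$ such that
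$\alpha\cup\rho$ is a chain. These are the chains of faces of $\rho_0\cap M$,
which is a simplex because $M$ is full.

The induced map $R/M\to Q'$ is a map of finite CW complexes whose fibres are
homeomorphic to simplices. It is a homotopy equivalence by Smale's theorem
\cite{Sma}.
\end{proof}

\begin{remark}
The restriction to suspensions in the last assertion of Theorem~\ref{main} is
necessary. If $X$ is normal with isolated singularities, then (D2) shows that
$\D(X)$ is the wedge of the suspensions of the spaces $\D(\pi^{-1}(x))$, where
$\pi$ is a resolution which is an isomorphism over the smooth locus and $x$ runs
through the singular points. These spaces are connected.
\end{remark}

\section{Integral weights}

\subsection{The groups of weight zero}

\begin{theorem}\label{groups}
Let $X$ be a projective variety with rational singularities. Then
$W_0\Hl^i(X,\Z)$ is finite for $i>0$, and it is zero for $i=1,2$ and for
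$i>\dim X$.

Conversely, let $A_3,\dots,A_m$ be finite abelian groups. There is a projective
variety $X$ with rational singularities, smooth outside one point, such that
$W_0\Hl^i(X,\Z)$ is isomorphic to $A_i$ for $3\leqslant i\leqslant m$ and is zero
for $i>m$. Each of these groups is a direct summand of $\Hl^i(X,\Z)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{necessary}, the groups $\Hl_i(\D(X),\Z)$ are finite for
$i>0$, and the first one is zero. The universal coefficient theorem shows that
$\Hl^i(\D(X),\Z)$ is finite for $i>0$ and zero for $i=1,2$. It is zero for
$i>\dim X$ for dimension reasons. The first assertion follows from (D3).

For the converse, let $K$ be the wedge of the Moore spaces $M(A_i,i-1)$ for
$3\leqslant i\leqslant m$. It is $\Q$-acyclic and is the suspension of a connected
finite complex. We have $\Hl^i(K,\Z)=\operatorname{Ext}(A_i,\Z)\cong A_i$ for
$3\leqslant i\leqslant m$, and $\Hl^i(K,\Z)=0$ for $i>m$. Let $X$ be given by
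Theorem~\ref{main}. Its dual complex splits, so $\varepsilon_X^*$ is a split
injection of $\Hl^i(K,\Z)$ into $\Hl^i(X,\Z)$. Its image is $W_0\Hl^i(X,\Z)$
by~(D3).
\end{proof}

Torsion occurs in weight exactly one as well.

\begin{corollary}
Let $A$ be a finite abelian group and let $i\geqslant4$. There is a projective
variety $X'$ with rational singularities such that $\gr_1^W\Hl^i(X',\Z)$ contains
a copy of $A$.
\end{corollary}

\begin{proof}
Take $X$ as in Theorem~\ref{groups} with $W_0\Hl^{i-1}(X,\Z)\cong A$, and put
$X'=X\times C$ for an elliptic curve $C$. The product of a hyperresolution of $X$
with $C$ is a hyperresolution of $X'$ with the same connected components. Hence
$W_0\Hl^i(X',\Z)$ is pulled back from $X$, and $W_1\Hl^i(X',\Z)$ contains
$W_0\Hl^{i-1}(X,\Z)\otimes\Hl^1(C,\Z)\cong A^2$. These two subgroups lie in
different K\"unneth summands.
\end{proof}

\subsection{A log canonical threefold}
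By Theorem~\ref{groups}, a surface with rational singularities has no integral
cohomology of weight zero in positive degree. We now show that dimension $3$ is
enough. Log canonical threefold singularities with dual complex $\RP^2$ appear in
\cite{Kol11}. The point here is to place one on a projective variety whose dual
complex splits.

\begin{theorem}\label{lc}
There is a projective threefold $X$ with isolated, rational, log canonical
singularities, whose dual complex is the suspension of $\RP^2$ and splits. In
particular $W_0\Hl^3(X,\Z)\cong\Z/2\Z$.
\end{theorem}

\begin{proof}
Let $P=(\PP^1)^3$, with coordinates $z_1,z_2,z_3$. Let
$D_j=\{z_j\in\{0,\infty\}\}$ and $D=D_1+D_2+D_3$. The dual complex of $D$ is the
boundary of an octahedron. The involution $\iota\colon(z_j)\mapsto(z_j^{-1})$ acts
on it by the antipodal map. On $P$, it has the eight fixed points
$(\pm1,\pm1,\pm1)$, none of which lies on $D$. Let $A=\OO(D)=\OO(2,2,2)$, and let
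$s\in\Hl^0(P,A)$ be an equation of $D$.

\textbf{Step 1: a double cover of $X$.}
The sections of $A^2$ are the Laurent polynomials with exponents in $[-2,2]^3$.
The $\iota$-invariant ones have no common zero, since they include all the
products $h\cdot\iota^*h$ with $h\in\Hl^0(P,A)$. Among them, those whose
coefficients are all real and positive are Zariski dense. By Bertini's theorem,
we can choose such a section $F$ so that its divisor $S$ is smooth and $S+D$ has
simple normal crossings. By positivity, $S$ does not meet the cube
$\Box=[0,\infty]^3\subseteq P(\C)$.

Blow up $D_1\cap S$, then the intersection of the strict transforms of $D_2$ and
$S$, and then that of the strict transforms of $D_3$ and $S$. Let $Y$ be the
resulting smooth threefold and let $E$ be the strict transform of $D$. The
involution lifts to $Y$, and $Y\to P$ is an isomorphism near $\Box$ and over
$P\setminus D$.

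Near a point of $S\cap D$, there are local coordinates in which
$s=x_1\cdots x_k$ and $F$ is a further coordinate. The blow-up of $(x_1,F)$ has
two charts. In the first, $x_1$ is replaced by $x_1'=x_1/F$. The strict transform
of $S$ misses this chart, and that of $D$ is defined by
$s/F=x_1'x_2\cdots x_k$. In the second, $F$ is replaced by $F/x_1$, and we are in
the initial situation with one branch fewer. Iterating, we obtain the following.
\begin{itemize}
\item The divisor $E$ has simple normal crossings. Its strata correspond
bijectively and birationally to those of $D$, so they are rational.
\item The form $\eta=dz_1\wedge dz_2\wedge dz_3/(z_1z_2z_3)$ has divisor $-E$ on
$Y$.
\item The section $F/s$ identifies $Y\setminus E$ with the hypersurface
$\{ws=F\}$ in the total space of $A$, where $w$ is the fibre coordinate. Near
$E$, the inverse $s/F$ is regular and defines $E$.
\end{itemize}
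By the last point, $Y$ maps to the projective cone over $(P,A)$. The preimage of
the vertex is $E$, and the map is a closed immersion over the complement of the
vertex. Its Stein factorization $\pi\colon Y\to\widetilde X$ contracts $E$ to a
point of a normal projective variety and is an isomorphism elsewhere. The
involution descends to $\widetilde X$. Put
\[
X=\widetilde X/\iota,\qquad W=Y/\iota,\qquad Z=E/\iota.
\]
The map $\bar\pi\colon W\to X$ contracts $Z$ to a point $o$ and is an isomorphism
elsewhere.

\textbf{Step 2: the singularities.}
The variety $W$ has eight singular points, all of type $\frac12(1,1,1)$ and all
outside $Z$. They are klt, hence rational. The involution acts freely near $E$
and exchanges the two disjoint components over each $D_j$. So $Z$ is a simple
normal crossing divisor in the smooth locus of $W$, with rational strata and dual
complex $\RP^2$.

Since $\OO_Y(-E)\cong\omega_Y$, the Grauert--Riemenschneider theorem shows that
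the restriction map $R^i\pi_*\OO_Y\to\Hl^i(E,\OO_E)$ is an isomorphism for $i>0$.
Taking invariants gives
\[
(R^i\bar\pi_*\OO_W)_o\cong\Hl^i(Z,\OO_Z)\cong\Hl^i(\RP^2,\C)=0\qquad(i>0),
\]
where the second isomorphism holds because the strata are rational. Thus $o$ is a
rational singularity.

The form $\eta^{\otimes2}$ is $\iota$-invariant. It trivializes $2(K_W+Z)$, and
therefore also $2K_X$. Hence $K_W+Z=\bar\pi^*K_X$. The pair $(W,Z)$ is log
canonical, so $X$ is log canonical.

\textbf{Step 3: the dual complex.}
Each singular point of $W$ is resolved by one blow-up with exceptional divisor
$\PP^2$. By (D1) and (D2), the space $\D(W)$ is contractible. Hence $\D(X)$ is the
suspension of $\D(Z)=\RP^2$.

Consider the subsets $T_W=\Box/\iota$ of $W(\C)$ and $T_Z=\partial\Box/\iota$ of
$Z(\C)$, and put $T_{\{o\}}=\{o\}$. The involution acts on the cube as the central
symmetry, so $T_W$ is a cone and is contractible. The set $T_Z$ meets each stratum
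of $Z$ in a copy of a face of the cube. By Lemmas~\ref{snc} and~\ref{splitting},
the dual complex of $X$ splits. Therefore
\[
W_0\Hl^3(X,\Z)\cong\Hl^2(\RP^2,\Z)=\Z/2\Z.\qedhere
\]
\end{proof}

\begin{remark}
The product $X\times\PP^{n-3}$ has rational log canonical singularities, and its
dual complex is that of $X$ and splits. So the integral vanishing fails for this
class of singularities in every dimension $n\geqslant3$.
\end{remark}

\end{document}
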